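\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QFl}{\mathrm{QFl}}
\newcommand{\CFl}{\mathrm{CFl}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\QSCoinv}{\mathrm{QSCoinv}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\id}{\mathrm{id}}
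\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}

\title[Quasisymmetric partial flag varieties]{Quasisymmetric partial flag varieties:
Borel's theorem for every shape and every coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology rings of quasisymmetric partial flag varieties of every shape,
with arbitrarily colored variables, as rings of colored quasisymmetric coinvariants.
The underlying affine paving and GKM presentation are proved for every reductive group,
Coxeter element, parabolic subgroup and Levi subgroup. We also prove the conjecture that
every flag matroid of noncrossing partitions comes from the quasisymmetric flag variety.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasisymmetric flag variety} $\QFl_n\subset\Fl_n=\GL_n/B$ of Bergeron, Gagnon,
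Nadeau, Spink and Tewari \cite{QFl} is a union of toric varieties whose torus fixed points
are the noncrossing partitions $\NC_n\subset S_n$. Their main theorem is a quasisymmetric
version of Borel's presentation \cite{Bor} of $H^\bullet(\Fl_n)$. Borel's theorem covers
partial flags of every shape. We prove the quasisymmetric version in that generality, and
we also allow an arbitrary coloring of the variables.

Fix a word $\kappa=\kappa_1\cdots\kappa_n$, and call $\kappa_i$ the \emph{color} of $i$. The
\emph{pattern} of a monomial $x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$, where $i_1<\dots<i_r$ and
all $a_s>0$, is the sequence $(a_1,\kappa_{i_1}),\dots,(a_r,\kappa_{i_r})$. For $I\subset[n]$
let $\QSym_\kappa(I)\subset\ZZ[x_i\mid i\in I]$ consist of the polynomials in which monomials
with equal patterns have equal coefficients. This is a ring, since the number of
factorizations of a monomial into two monomials of given patterns depends only on its
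pattern. Its elements are specializations of the colored quasisymmetric functions of
Poirier \cite{Poi}. For constant $\kappa$ they are the usual quasisymmetric polynomials.

A composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$ cuts $[n]$ into consecutive
\emph{segments} $I_1,\dots,I_k$. Put
\begin{align*}
\QSym_{\kappa,\alpha}&\coloneqq\QSym_\kappa(I_1)\otimes\dots\otimes\QSym_\kappa(I_k),\\
\QSCoinv_{\kappa,\alpha}&\coloneqq\QSym_{\kappa,\alpha}\big/
\langle f-f(0)\mid f\in\QSym_\kappa([n])\rangle .
\end{align*}
Let $L_\kappa\subset\GL_n$ be the group of matrices whose $(i,j)$ entry vanishes when
$\kappa_i\ne\kappa_j$. Let $\pi\colon\Fl_n\to\Fl_\alpha$ be the projection to the variety of
partial flags with successive quotients of dimensions $\alpha_1,\dots,\alpha_k$. We define
\[
\QFl_{\kappa,\alpha}\coloneqq\pi\big(\QFl_n\cap L_\kappa B/B\big)\subset\Fl_\alpha .
\]
Write $S_\alpha\subset S_n$ for the Young subgroup, and $\NC_\kappa$ for the set of
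noncrossing partitions with monochromatic blocks.

\begin{maintheorem}\label{main:A}
For all $\kappa$ and $\alpha$ there is an isomorphism of graded rings
\[
H^\bullet(\QFl_{\kappa,\alpha};\ZZ)\cong\QSCoinv_{\kappa,\alpha},\qquad \deg x_i=2.
\]
This ring is free over $\ZZ$, and its rank is the number of cosets $wS_\alpha$ that meet
$\NC_\kappa$. More generally,
$E^\bullet(\QFl_{\kappa,\alpha})\cong E^\bullet(\pt)\otimes\QSCoinv_{\kappa,\alpha}$ for every
complex oriented cohomology theory $E$.
\end{maintheorem}

For constant $\kappa$, the case $\alpha=(1^n)$ is \cite[Theorem A]{QFl}, which realizes the
coinvariants of Aval--Bergeron--Bergeron \cite{ABB}. The case $\alpha=(r,n-r)$ is the theorem
of Bergeron, Gagnon, Spink and Tewari on the quasisymmetric Grassmannian \cite{QGr}, and the
$K$-theory of $\QFl_n$ is studied in \cite{Grove}. To our knowledge these were the only
shapes treated. When $\kappa$ cycles through $m$ colors and $\alpha=(1^n)$, the ring was
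studied algebraically by Aval \cite{Aval} and by Nadeau--Spink--Tewari \cite{NST}. For $n=md$
its rank is the Fuss--Catalan number $\frac1{md+1}\binom{(m+1)d}{d}$. Theorem~\ref{main:A}
realizes these rings geometrically, and for general $\kappa$ even the rank appears to be new.

Let $\Gamma$ be the graph on the cosets $wS_\alpha$ that meet $\NC_\kappa$, in which two
distinct cosets are adjacent if they have representatives in $\NC_\kappa$ differing by a
transposition. Let $\Pl_\xi$ be the Pl\"ucker function on $\Fl_\alpha$ indexed by
$\xi\in S_n/S_\alpha$. The next theorem contains the equations found in \cite{QFl} and
\cite{QGr}.

\begin{maintheorem}\label{main:B}
The variety $\QFl_{\kappa,\alpha}$ is the common zero set of the $\Pl_\xi$ with $\xi$ not a
vertex of $\Gamma$, and of the products $\Pl_\xi\Pl_\zeta$ with $\zeta=(i\,j)\xi\neq\xi$ and
$\xi\zeta$ not an edge of $\Gamma$.
\end{maintheorem}

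The geometry behind these results is not special to type $A$. For a reductive group $G$ and
a Coxeter element $c$ of its Weyl group $W$, the \emph{Coxeter flag variety}
$\CFl_c\subset G/B$ of \cite{CFl} generalizes $\QFl_n$. Take any parabolic subgroup
$P\supset B$ and any Levi subgroup $L$ containing the maximal torus $T$, and set
\[
X\coloneqq\CFl_c\cap LB/B,\qquad Y\coloneqq\pi(X)\subset G/P.
\]

\begin{maintheorem}\label{main:C}
The nonempty intersections of $Y$ with the Schubert cells of $G/P$ form an affine paving.
The map $\pi^*\colon H^\bullet(Y)\to H^\bullet(X)$ is injective. In equivariant cohomology
for the adjoint torus it is an isomorphism onto the ring of classes whose restrictions to
the fixed points are constant on cosets of $W_P$. If $L=G$, then $H^{2k}(Y)$ has rank equal
to the number of $c$-clusters with exactly $k$ positive roots, none of which is a root of
$W_P$.
\end{maintheorem}

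For $P=B$ and $L=G$ the paving is that of \cite{CFl}, and we use it as an input. We prove
three further results.
\begin{enumerate}
\item In every type, $Y$ is determined by its fixed points and invariant curves
(Theorem~\ref{thm:curves}).
\item Every flag matroid contained in $\NC_n$ is the fixed point set of a torus orbit closure
in $\QFl_n$ (Theorem~\ref{thm:matroid}). This was conjectured in \cite[\S7]{QFl}.
\item The two most direct extensions of the Borel presentation, to other Coxeter elements
and to other types, are false (Section~\ref{sec:limits}).
\end{enumerate}
We do not know whether the quadratic equations of Theorem~\ref{main:B} hold in all types.

The paper is organized as follows. Section~\ref{sec:prelim} states the results we quote.
Sections~\ref{sec:cosets} and~\ref{sec:paving} construct the paving of $Y$.
Section~\ref{sec:intrinsic} proves Theorem~\ref{main:B}, and Section~\ref{sec:GKM} completes
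the proof of Theorem~\ref{main:C}. Section~\ref{sec:forests} describes the cells in type $A$
by colored forests, and Section~\ref{sec:borel} proves Theorem~\ref{main:A}.

We end the introduction by describing the main difficulty and the ideas we borrow. Many cells
of $X$ map into one Schubert cell of $G/P$, so at first $Y$ meets that cell only in a union
of coordinate subspaces. For Grassmannians, \cite{QGr} finds a largest such subspace by
explicit formulas. We show instead that the fibers of $X\to Y$ over fixed points are
connected, by an argument with subfans modeled on the Brady--Watt proof of the lattice
property \cite{BW}. On the algebraic side we use a colored form of the quasisymmetric divided
differences of \cite{NST}, and Proposition~\ref{prop:basis} extends the factorization of
forests used there to study the coinvariant ideal. The $\PP^1$-bundles come from \cite{QFl},
and a form of the degree formula \eqref{eq:degree} appears in \cite{QFl,ST}.

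\section{Preliminaries}\label{sec:prelim}

Varieties are complex and reduced, and (co)homology has integer coefficients. If a projective
variety has an affine paving, then the classes of the cell closures are a basis of its
homology \cite[Example 19.1.11]{Ful}, and its cohomology is the dual lattice.

\subsection{Recollections on $G/P$}

Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal
torus. We write $\Phi=\Phi^+\sqcup\Phi^-$ for the roots, $U_\beta$ for the root subgroups,
$s_\beta$ for the reflections, and $(\,,)$ for a $W$-invariant inner product. The parabolic
subgroup $P\supset B$ has Weyl group $W_P$ with roots $\Phi_P$. We fix a dominant weight
$\lambda$ with stabilizer $W_P$.

The Schubert cell $BuP/P$ has coordinates indexed by the $\beta\in\Phi^+$ with
$(\beta,u\lambda)<0$. They are obtained by applying the product of these $U_\beta$, in a fixed
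order, to $uP$. The torus scales the $\beta$-coordinate by the character $\beta$. The
invariant curves of $G/P$ are the closures of the coordinate axes, and the $\beta$-axis joins
$uW_P$ to $s_\beta uW_P$. The orbit closures inside $\overline{Tp}$ correspond to the faces
of its moment polytope, and the fixed points of $\overline{Tp}$ are the $\xi\in W/W_P$ with
$\Pl_\xi(p)\ne0$ \cite{GS}. On $\Fl_\alpha$, the function $\Pl_{wS_\alpha}$ is the product
over the partial sums $r$ of $\alpha$ of the minors with rows $w([r])$ and columns $[r]$.

A \emph{Levi subgroup} $L$ is the centralizer of a subtorus of $T$, and it need not be
standard. Let $\Phi_L$ and $W_L$ be its roots and Weyl group. The closed subvariety $LB/B$
meets $BuB/B$ only for $u\in W_L$, and then in the coordinate subspace given by the roots
in $\Phi_L$.

\subsection{Noncrossing partitions}

Let $c$ be a product of all the simple reflections in some order. For $u\in W$, the dimension
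of $\Mov(u)\coloneqq\operatorname{im}(1-u)$ is the least number of reflections with product
$u$. The \emph{absolute order} is defined by
\[
v\le u\iff\Mov(u)=\Mov(v)\oplus\Mov(v^{-1}u),
\]
and $s_\gamma\le u$ if and only if $\gamma\in\Mov(u)$. Its cover relations are
multiplications by reflections. The interval $\NC=\NC(W,c)=[\id,c]$ is a lattice \cite{BW}.
Put $\Phi_u=\Phi\cap\Mov(u)$, which is the root system of a Levi subgroup, and let $W_u$ be
its Weyl group.

\begin{fact}[see {\cite[\S3.1]{BJV}}]\label{fact:parabolic}
Each $u\in\NC$ is a product, in some order, of the simple reflections of $\Phi_u\cap\Phi^+$,
and $\NC(W_u,u)=[\id,u]$.
\end{fact}

Since $W_L$ consists of the $w$ with $\Mov(w)\subset\operatorname{span}\Phi_L$, the set
$\NC_L\coloneqq\NC\cap W_L$ is a lower ideal of $\NC$. As in the introduction, $\Gamma$
denotes the graph on the cosets in $W/W_P$ that meet $\NC_L$. It has an edge, labeled
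$\pm\beta$, between distinct cosets $uW_P$ and $s_\beta uW_P$ whenever $u,s_\beta u\in\NC_L$.

\subsection{Clusters and the Coxeter flag variety}

The $c$-clusters are certain sets of roots, each of which is positive or the negative of a
simple root. We need only the following properties of them and of $\CFl_c$.

\begin{fact}[\cite{FZ,RS}]\label{fact:fan}
The $c$-clusters span the maximal cones of a complete simplicial fan, and every positive root
spans a ray of this fan. The cones of the fan that are spanned by positive roots cover
$\RR_{\ge0}\Phi^+$.
\end{fact}

\begin{fact}[{\cite[Theorems A and B]{CFl}}]\label{fact:cfl}
The variety $\CFl_c$ consists of the $p\in G/B$ for which all fixed points of $\overline{Tp}$
lie in $\NC$. It meets $BuB/B$ exactly when $u\in\NC$. There is a bijection from $\NC$ to the
$c$-clusters such that, if $D(u)$ is the set of positive roots in the cluster of $u$, then
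$\CFl_c\cap BuB/B$ is $T$-equivariantly isomorphic to the representation with weights
$N(u)\coloneqq-uD(u)$.
\end{fact}

Comparing the invariant curves through $uB$ in these two descriptions gives
\begin{equation}\label{eq:D}
D(u)=\{\gamma\in\Phi^+\mid u\gamma\in\Phi^-\text{ and }us_\gamma\in\NC\}.
\end{equation}
By Fact~\ref{fact:fan},
\begin{equation}\label{eq:cone}
\Phi\cap\RR_{\ge0}A=A\qquad\text{for every }A\subset N(u).
\end{equation}
In particular the groups $U_\beta$ with $\beta\in A$ commute, and we write $U_A$ for their
product. The $\beta$-coordinate of $BuB/B$ restricts on $\CFl_c\cap BuB/B$ to a polynomial
all of whose monomials have weight $\beta$. By \eqref{eq:cone} it vanishes unless
$\beta\in N(u)$. Comparing dimensions, we get $\CFl_c\cap BuB/B=U_{N(u)}uB/B$. Thus, with
$D_L(u)=D(u)\cap\Phi_L$ and $N_L(u)=N(u)\cap\Phi_L$, we have an affine paving
\begin{equation}\label{eq:Xpaving}
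X=\bigsqcup_{u\in\NC_L}C_u,\qquad C_u\coloneqq X\cap BuB/B=U_{N_L(u)}uB/B .
\end{equation}

\subsection{The quasisymmetric flag variety}

For $G=\GL_n$ and $c=s_{n-1}\cdots s_1$ we have $\CFl_c=\QFl_n$. A noncrossing partition is
identified with the permutation that sends each element to its predecessor in its block, and
each block minimum to the block maximum. For $L=L_\kappa$ and $W_P=S_\alpha$ we have
$\NC_L=\NC_\kappa$ and $Y=\QFl_{\kappa,\alpha}$.

We draw the positive root $e_i-e_j$ as an \emph{arc} $(i,j)$. A set $S$ of arcs is a
\emph{noncrossing alternating forest} if it has no two arcs $(i,j),(p,q)$ with $i<p\le j<q$.
In that case we put
\[
A_S(z)\coloneqq1+\sum_{(i,j)\in S}z_{ij}E_{ji},\qquad
Z_S\coloneqq\overline{\{A_S(z)B\mid z\in\CC^S\}}\subset\Fl_n .
\]
No element is both a left and a right endpoint in $S$, so all products of the matrix units
$E_{ji}$ in this sum vanish. The variety $Z_S$ is a torus orbit closure of dimension $|S|$.
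Each $D(w)$ is a noncrossing alternating forest \cite[\S10.1]{QFl}, so $wZ_S\subset\QFl_n$
for $S\subset D(w)$, and $\overline{C_w}=wZ_{D_L(w)}$ for $w\in\NC_L$.

\begin{fact}[{\cite[\S\S5, 6 and 8]{QFl}}]\label{fact:trees}
The variety $\QFl_n$ is the union of torus orbit closures $X(\mathsf t)$ indexed by the
planar binary trees $\mathsf t$ with $n$ leaves. If the two subtrees of the root have $m$ and
$n-m$ leaves, then the fixed point set of $X(\mathsf t)$ is $V_{\mathsf t}=V'\sqcup(m\,n)V'$,
where $V'\subset S_m\times S_{n-m}$ is the product of the fixed point sets for the subtrees.
The fixed points and invariant curves of any $d$-dimensional orbit closure in $\QFl_n$ form
the graph of a $d$-cube. Two of these fixed points are adjacent if and only if they differ by
a transposition.
\end{fact}

\section{Noncrossing partitions in a parabolic coset}\label{sec:cosets}

This section proves the combinatorial statement on which the paving rests.

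\begin{thm}\label{thm:meet}
If $u,v\in\NC$ and $uW_P=vW_P$, then $[u\wedge v,u]\subset uW_P$. Consequently, each nonempty
set $\NC_L\cap uW_P$ is connected in the Hasse diagram of $\NC$.
\end{thm}

We deduce the theorem from the following lemma.

\begin{lem}\label{lem:subfan}
Let $u\in\NC$ and $q\in\RR_{\ge0}(\Phi_u\cap\Phi^+)$. The cone of the $c$-cluster fan that
contains $q$ in its relative interior is spanned by roots of $\Phi_u$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:parabolic}, we may apply Fact~\ref{fact:fan}, Fact~\ref{fact:cfl} and
\eqref{eq:D} to the Levi subgroup with roots $\Phi_u$ and its Coxeter element $u$. They show
that, for some $w\le u$, the vector $q$ lies in the cone spanned by
\[
\{\gamma\in\Phi_u\cap\Phi^+\mid w\gamma\in\Phi^-\text{ and }ws_\gamma\le u\}.
\]
By \eqref{eq:D} for $G$ this set is contained in $D(w)$, so it spans a cone of the $c$-cluster
fan. The cone in the statement is one of its faces.
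\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Put $q=\lambda-u\lambda=\lambda-v\lambda$. Since $u\in W_u$ and $\lambda$ is dominant for
$\Phi_u\cap\Phi^+$, we have $q\in\RR_{\ge0}(\Phi_u\cap\Phi^+)$, and likewise for $v$. By
Lemma~\ref{lem:subfan}, $q$ is a linear combination of roots $\gamma\in\Phi_u\cap\Phi_v$.
These satisfy $s_\gamma\le u\wedge v$, so $q\in\Mov(u\wedge v)$.

Now let $u\wedge v\le w\le u$ and write $u=ww'$. Then
\[
w(\lambda-w'\lambda)=q-(\lambda-w\lambda)\in\Mov(w).
\]
As $\Mov(w)$ is $w$-stable, $\lambda-w'\lambda$ lies in $\Mov(w)\cap\Mov(w')=0$. Hence
$w'\in W_P$, which proves the first claim. If moreover $u,v\in\NC_L$, then the intervals
$[u\wedge v,u]$ and $[u\wedge v,v]$ lie in $\NC_L\cap uW_P$ and join $u$ to $v$.
\end{proof}

\section{The affine paving of $Y$}\label{sec:paving}

The role of the minimal length coset representatives is played by
\[
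\NC_L^P\coloneqq\{u\in\NC_L\mid D_L(u)\cap\Phi_P=\varnothing\}.
\]

\begin{thm}\label{thm:paving}
Each coset in $W/W_P$ that meets $\NC_L$ contains exactly one $u\in\NC_L^P$. For this $u$,
the map $\pi$ sends $C_u$ isomorphically onto $Y\cap BuP/P$, which is the coordinate subspace
indexed by $N_L(u)$. These cells pave $Y$. The fixed points and invariant curves of $Y$ are
the vertices and edges of $\Gamma$.
\end{thm}

We prove the theorem after two lemmas. For $u\in\NC_L$, split
$N_L(u)=N^0(u)\sqcup N^1(u)$ according to whether $(\beta,u\lambda)$ is zero or negative.
Then $u\in\NC_L^P$ if and only if $N^0(u)=\varnothing$. The group $U_{N^0(u)}$ fixes $uP$,
so \eqref{eq:Xpaving} gives
\begin{equation}\label{eq:split}
\pi(C_u)=U_{N^1(u)}uP/P,\qquad C_u\cap\pi^{-1}(uP)=U_{N^0(u)}uB/B .
\end{equation}
The first of these sets is the coordinate subspace of $BuP/P$ indexed by $N^1(u)$.

\begin{lem}\label{lem:unique}
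For $u\in\NC_L$, the coset $uW_P$ contains exactly one element of $\NC_L^P$.
\end{lem}

\begin{proof}
By \eqref{eq:split}, the projective variety $F=X\cap\pi^{-1}(uP)$ is paved by the affine
spaces $U_{N^0(v)}vB/B$ with $v\in\NC_L\cap uW_P$. So $|\NC_L^P\cap uW_P|$, the number of
zero-dimensional cells, is the rank of $H_0(F)$. Suppose that $v$ and $s_\beta v$ both lie in
$\NC_L\cap uW_P$, where $\beta\in\Phi^+$ and $v$ is the longer element. Then
$\beta\in N^0(v)$ by \eqref{eq:D}, so the closure of the cell of $v$ meets the cell of
$s_\beta v$. By Theorem~\ref{thm:meet}, $F$ is connected.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $u\in\NC_L$ and $\beta'\in N^0(u)$. Then $v=s_{\beta'}u$ is a shorter element of
$\NC_L\cap uW_P$, and $N^1(u)\subset N^1(v)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:D}. The closure $\overline{C_u}\subset X$ contains
$vB$ and is stable under the group $U_{N_L(u)}$. Let $\beta\in N^1(u)$. Then
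$(\beta,v\lambda)=(\beta,u\lambda)<0$, so $U_\beta vB/B$ is a coordinate axis of $BvB/B$.
It lies in $\overline{C_u}$, and therefore in $C_v$. Hence $\beta\in N^1(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
The first claim is Lemma~\ref{lem:unique}. The intersection of $Y$ with a Schubert cell is the
union of the $\pi(C_v)$ over the $v\in\NC_L$ in the corresponding coset. Starting from any such
$v$, apply Lemma~\ref{lem:monotone} as long as possible. The process ends at the unique element
$u$ of $\NC_L^P$ in the coset, so $N^1(v)\subset N^1(u)=N_L(u)$. Thus
$\pi(C_v)\subset\pi(C_u)$, and \eqref{eq:split} gives the description of the cells. Ordering
them by a linear extension of the Bruhat order gives a paving.

Each coordinate axis of a cell of $Y$ gives an edge of $\Gamma$ by \eqref{eq:D}. Conversely,
each edge of $\Gamma$ is the image of an invariant curve of $X$.
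\end{proof}

\section{Intrinsic characterizations}\label{sec:intrinsic}

\subsection{Characterization with invariant curves}

The following argument uses \eqref{eq:cone} in the manner of \cite[\S10.1]{QFl}.

\begin{thm}\label{thm:curves}
A point $p\in G/P$ lies in $Y$ if and only if all fixed points and invariant curves of
$\overline{Tp}$ are vertices and edges of $\Gamma$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:paving}. For sufficiency, note that $\overline{Tp}$
contains the fixed point of the Schubert cell of $p$. So $p\in BuP/P$ for some
$u\in\NC_L^P$. Let $A\subset\Phi^+$ index the nonzero coordinates of $p$, and let $\beta\in A$
span an extremal ray of the pointed cone $\RR_{\ge0}A$. Some cocharacter vanishes on $\beta$
and is positive on $A\setminus\{\beta\}$. The limit of $p$ under it is a nonzero point of the
$\beta$-axis. This axis therefore lies in $\overline{Tp}$, and so in $Y$, which means that
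$\beta\in N_L(u)$. Hence $A\subset\RR_{\ge0}N_L(u)$. Now \eqref{eq:cone} gives
$A\subset N_L(u)$, so $p\in Y$.
\end{proof}

\subsection{Characterization with Pl\"ucker functions}

For the rest of this section $G=\GL_n$ and $c=s_{n-1}\cdots s_1$. Theorem~\ref{main:B} needs
one more lemma.

\begin{lem}\label{lem:lift}
Let $\lambda\in\ZZ^n$ be weakly decreasing, and let $\mathsf t$ be a tree with $n$ leaves. If
$y,z\in V_{\mathsf t}\lambda$ are distinct and $z=(a\,b)y$, then $y=u\lambda$ and $z=v\lambda$
for some $u,v\in V_{\mathsf t}$ that differ by a transposition.
\end{lem}

\begin{proof}
We use induction on $n$ and the notation of Fact~\ref{fact:trees}, with $\tau=(m\,n)$ and
$a<b$. The first $m$ entries of a vector in $V'\lambda$ are a rearrangement of
$\lambda_1,\dots,\lambda_m$. If $y,z\in V'\lambda$, it follows that $b\le m$ or $a>m$, and we
apply the induction hypothesis to one subtree. If $y,z\in\tau V'\lambda$, we first apply
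$\tau$.

Otherwise we may assume that $y\in V'\lambda$ and $\tau z\in V'\lambda$, and that neither is
fixed by $\tau$. Then $y_m>y_n$ and $z_m<z_n$. The multiset of the first $m$ entries of $z$
arises from that of $y$ by replacing one entry $z_n$ with $z_m$. Hence $a\le m<b$, with
$y_a=z_n$ and $y_b=z_m$. If $a\ne m$, then $y_n<y_m=z_m<z_n$. This forces $b=n$, and so
$y_n=z_m$, a contradiction. Thus $a=m$. Then $z_n=y_m>y_n$, so $b=n$. Therefore $z=\tau y$,
and we take $u\in V'$ with $y=u\lambda$ and $v=\tau u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
If $p$ satisfies the equations, then $p\in Y$ by Theorem~\ref{thm:curves}. Conversely, let
$p\in Y$. The linear equations hold by Theorem~\ref{thm:paving}. Suppose that
$\Pl_\xi(p)\Pl_\zeta(p)\ne0$ with $\zeta=(i\,j)\xi\ne\xi$. Choose $\mathsf t$ with
$p\in\pi(X(\mathsf t))$. By Lemma~\ref{lem:lift} and Fact~\ref{fact:trees}, some invariant
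curve of $X(\mathsf t)$ maps onto the curve joining $\xi$ and $\zeta$. So $\xi\zeta$ is an edge
of the moment polytope of the orbit closure $\pi(X(\mathsf t))$. The polytope of
$\overline{Tp}$ is a face that contains both endpoints, and hence the edge. The curve therefore
lies in $\overline{Tp}\subset Y$, and $\xi\zeta$ is an edge of $\Gamma$.
\end{proof}

\subsection{Flag matroids of noncrossing partitions}

Put $e_A=\sum_{i\in A}e_i$ and $\delta=e_{[1]}+\dots+e_{[n]}$. A nonempty set $M\subset S_n$
is a \emph{flag matroid} if adjacent vertices of the polytope
$\Delta_M=\operatorname{conv}(M\delta)$ differ by a transposition. In that case $\Delta_M$ is
the Minkowski sum over $r$ of the polytopes $\operatorname{conv}\{e_{v([r])}\mid v\in M\}$
\cite[Chapter 1]{BGW}. For realizable $M$, the next theorem is a restatement of
\cite[Theorem B]{QFl}.

\begin{thm}\label{thm:matroid}
Every flag matroid $M\subset\NC_n$ is the fixed point set of a torus orbit closure in $\QFl_n$.
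\end{thm}

\begin{proof}
Let $u\in M$ have maximal length. By \eqref{eq:D}, its neighbors in $\Delta_M$ are the
$u(i\,j)$ with $(i,j)$ in some $S\subset D(u)$. The roots in $S$ are linearly independent, so
$\dim\Delta_M=|S|$. Let $V$ be the fixed point set of $uZ_S\subset\QFl_n$.

We claim that $M\subset V$. Let $uw\in M$ and $r\in[n]$. By the Minkowski decomposition,
$u\delta+e_{uw([r])}-e_{u([r])}$ lies in $\Delta_M$. Hence
\[
e_{[r]}-e_{w([r])}=\sum_{(i,j)\in S}n_{ij}(e_i-e_j)\qquad\text{with all }n_{ij}\ge0.
\]
No element is both a left and a right endpoint in $S$. So $(n_{ij})$ is a doubly stochastic
matrix with rows $[r]\setminus w([r])$ and columns $w([r])\setminus[r]$, and $S$ contains a
perfect matching of these two sets. Together with diagonal entries, the matching gives a
nonzero term in the minor of $A_S(z)$ with rows $w([r])$ and columns $[r]$. Distinct nonzero
terms are distinct monomials, so the minor is nonzero. This holds for all $r$. Thus $\Pl_w$
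does not vanish identically on $Z_S$, and $uw\in V$.

By Fact~\ref{fact:trees}, the graph of $\Delta_M$ is now a subgraph of the $|S|$-cube on $V$.
All of its degrees are at least $\dim\Delta_M=|S|$, so it is the whole cube and $M=V$.
\end{proof}

\section{The GKM presentation of $H^\bullet_{T}(Y)$}\label{sec:GKM}

We return to arbitrary $G$, $c$, $L$ and $P$. In this section $T$ is replaced by the adjoint
torus. Then $H^\bullet_T(\pt)$ is the symmetric algebra of the root lattice, and every root is
a primitive character.

\begin{thm}\label{thm:GKM}
\leavevmode
\begin{enumerate}
\item The map $\pi^*$ identifies $H^\bullet(Y)$ with the set of classes in $H^\bullet(X)$ that
vanish on $[\overline{C_u}]$ for all $u\in\NC_L\setminus\NC_L^P$.
\item Restriction to the fixed points identifies $H^\bullet_T(Y)$ with the ring of families
$(f_\xi)_{\xi\in\Gamma}$ in $H^\bullet_T(\pt)$ such that $\beta$ divides $f_\xi-f_\zeta$ for
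each edge $\xi\zeta$ labeled $\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:paving}, the classes $\pi_*[\overline{C_u}]$ with $u\in\NC_L^P$ are a
basis of $H_\bullet(Y)$. For all other $u$ we have $\dim\pi(C_u)<\dim C_u$ by
\eqref{eq:split}, so $\pi_*[\overline{C_u}]=0$. Dualizing gives (1).

The description in (2) holds for any projective $T$-variety paved by linear representations,
provided that the weights of each cell are primitive and pairwise nonproportional, and that
each weight line closes up to a $\PP^1$ through the fixed point of an earlier cell. See
\cite[Theorem 3.1]{HHH} and \cite[\S11.1]{QFl}. Theorem~\ref{thm:paving} verifies these
hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
The paving and the count of cells follow from Theorem~\ref{thm:paving} and
Fact~\ref{fact:cfl}. Injectivity is part of Theorem~\ref{thm:GKM}(1). Taking $P=B$ in
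Theorem~\ref{thm:GKM}(2) describes $H^\bullet_T(X)$. By the definition of $\Gamma$, a family
on $\NC_L$ that is constant on cosets satisfies the congruences for $X$ exactly when it
satisfies those for $Y$.
\end{proof}

\section{Colored forests and the Bott manifolds $Z_S$}\label{sec:forests}

From now on $G=\GL_n$, $c=s_{n-1}\cdots s_1$, $L=L_\kappa$ and $W_P=S_\alpha$, except in
Section~\ref{sec:limits}. For the sake of induction we work on arbitrary subsets
$I\subset[n]$, with the induced order and coloring. Intervals are taken inside $I$.

\subsection{Combinatorics of colored forests}

Given a set $S$ of arcs, say that $k$ is \emph{hidden from $i$} if some $(p,q)\in S$ has
$i<p\le k<q$.

\begin{defn}
A \emph{$\kappa$-forest} on $I$ is a set $S$ of arcs such that, for each $i\in I$, the right
endpoints of the arcs starting at $i$ form an initial part of the increasing list
\[
\{k\in I\mid k>i,\ \kappa_k=\kappa_i,\ k\text{ is not hidden from }i\}.
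\]
The \emph{code} $b(S)\in\NN^I$ records the number of arcs starting at each element. We put
$O(S)=I\setminus\bigcup_{(p,q)\in S}[p,q)$.
\end{defn}

A $\kappa$-forest is a noncrossing alternating forest. It is recovered from its code by
working from right to left.

An arc $(i,j)\in S$ is \emph{terminal} if no other arc lies inside $[i,j]$. In that case the
elements strictly between $i$ and $j$ lie on no arc and do not have color $\kappa_i$.
Moreover, at least one of $i,j$ lies on no other arc, because arcs $(i',j)$ and $(i,j')$ with
$i'<i$ and $j<j'$ cannot both occur.

The \emph{contraction} of the terminal arc $(i,j)$ is the set of arcs $S'$ on
$I'=I\setminus[i,j)$ obtained by deleting $(i,j)$ and moving all remaining left endpoints at
$i$ to $j$. The deleted arc hides only deleted elements, so $S'$ is a $\kappa$-forest. We have
$O(S')=O(S)$. Among the arcs with the largest left endpoint, the shortest is terminal, and we
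call it the \emph{last arc} of $S$.

\begin{prop}\label{prop:bijection}
The map $w\mapsto D_L(w)$ is a bijection from $\NC_\kappa$ to the $\kappa$-forests on $[n]$.
\end{prop}

\begin{proof}
Say that a block \emph{encloses} another if it has elements on both sides of it. The
\emph{parent} of a block is the innermost block enclosing it, if there is one. Two noncrossing
partitions that differ by a transposition have the form $w'$ and $w'(i\,j)$, where $i<j$ lie in
one block $A$ of $w'$. In the second partition, $A$ is split into $A\cap[i,j)$ and the rest.
The pair $(i,j)$ is an inversion of $w'$ if $i=\min A$, and of $w'(i\,j)$ otherwise. By
\eqref{eq:D}, the arcs of $D_L(w)$ are therefore as follows. For each block $K$, there is an
arc from $\min K$
\begin{itemize}
\item to every other element of $K$, and
\item to the first element of the parent of $K$ that lies after $K$, provided that the parent
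exists and has the same color as $K$.
\end{itemize}
For constant $\kappa$ this is \cite[Proposition 8.16]{EQSym}. An element is not the minimum of
its block exactly when some arc ends at it, and then the longest such arc starts at the
minimum. So the map is injective.

Next we show that $D_L(w)$ is a $\kappa$-forest. It is a noncrossing alternating forest, so no
arc ends at an element hidden from its start. Let $(i,j)\in D_L(w)$, and let $i<k<j$ with
$\kappa_k=\kappa_i$. If $k$ is in the block of $i$, then $(i,k)\in D_L(w)$. Otherwise the block
$K$ of $k$ lies strictly between $i$ and $j$. If its parent $K'$ does too, then the arc
$(\min K',\max K')$ hides $k$ from $i$. If not, then $K'$ is the block of $i$ or of $j$. It has
the color of $K$, so the arc from $\min K$ to $K'$ hides $k$ from $i$.

For surjectivity we use induction on $|S|$, on all subsets $I$. The empty forest comes from the
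partition into singletons. Let $(i,j)$ be a terminal arc of $S$, and let $S'=D_L(w')$ be its
contraction. Extend $w'$ to $I$ by making the elements strictly between $i$ and $j$
singletons. If $j$ is the minimum of its block, add $i$ to that block. Otherwise make $i$ a
singleton too. In both cases the new singletons have the block of $j$ as their parent. The
description above shows that the resulting partition $w$ has $D_L(w)=S$.
\end{proof}

Call a $\kappa$-forest on $[n]$ \emph{reduced} if none of its arcs lies inside a segment of
$\alpha$, or equivalently if none of its terminal arcs does. Under
Proposition~\ref{prop:bijection} the reduced forests correspond to $\NC_L^P$.

\begin{eg}\label{eg:small}
For $\kappa=1212$ the forests are $\varnothing$, $\{(1,3)\}$ and $\{(2,4)\}$, and
$\QFl_{\kappa,(1^4)}$ consists of two copies of $\PP^1$ meeting in a point. For constant
$\kappa$ and $n=4$ there are $1,3,5,5$ forests with $0,1,2,3$ arcs, of which $0,1,2,2$ contain
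the arc $(2,3)$. So $\QFl_{\kappa,(1,2,1)}$ has even Betti numbers $1,2,3,3$.
\end{eg}

\subsection{$\PP^1$-bundles and divided differences}

Write $\ZZ[x_I]=\ZZ[x_k\mid k\in I]$. Let $i<j$ in $I$ have the same color, and let
$I'=I\setminus[i,j)$. We define two ring maps $\ZZ[x_I]\to\ZZ[x_{I'}]$. The map $\sR^-_{ij}$
sets $x_k=0$ for $i\le k<j$. The map $\sR^+_{ij}$ sets $x_k=0$ for $i<k\le j$ and then renames
$x_i$ as $x_j$. Put
\[
\sT_{ij}f\coloneqq\frac{\sR^+_{ij}f-\sR^-_{ij}f}{x_j}\in\ZZ[x_{I'}].
\]
For a $\kappa$-forest $S$, define $\sT_S\colon\ZZ[x_I]\to\ZZ[x_{O(S)}]$ by
$\sT_\varnothing=\id$ and $\sT_S=\sT_{S'}\sT_{ij}$, where $S'$ is the contraction of the last
arc $(i,j)$.

If $f\in\QSym_\kappa(I)$, then $\sR^+_{ij}f=\sR^-_{ij}f\in\QSym_\kappa(I')$, because the
renaming preserves patterns. Hence $\sT_{ij}f=0$, and by induction
\begin{equation}\label{eq:linear}
\sT_S(fg)=f|_{O(S)}\cdot\sT_Sg\qquad\text{for }f\in\QSym_\kappa(I),\ g\in\ZZ[x_I].
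\end{equation}
Here $f|_{O(S)}$ is obtained by setting the variables outside $O(S)$ to zero.

Index the subspaces $\cF_k$ of a complete flag in $\CC^I$ by $k\in I$, and let $\cL_k$ be the
quotient of $\cF_k$ by the preceding subspace. In any complex oriented theory we evaluate
polynomials at $x_k=c_1(\cL_k^\vee)$. These classes are preserved by left translation.

\begin{lem}\label{lem:bundle}
Let $S'$ be the contraction of any terminal arc $(i,j)$ of a $\kappa$-forest $S$. There is a
$\PP^1$-bundle $\eta\colon Z_S\to Z_{S'}$ with a section, along whose fibers only the $\cF_k$
with $i\le k<j$ vary. In any complex oriented theory, every $f\in\ZZ[x_I]$ satisfies
\begin{equation}\label{eq:bundle}
f=\eta^*(\sR^-_{ij}f)+x_i\,\eta^*(\sT_{ij}f)\qquad\text{on }Z_S.
\end{equation}
\end{lem}

\begin{proof}
Relabel so that $I=[n]$. Let $\Psi_k$ insert into a matrix a new $k$th row and column, equal to
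those of the identity matrix. It induces a closed embedding $\Fl_{n-1}\to\Fl_n$, with
$\cF_r=\cF'_r$ for $r<k$ and $\cF_r=\cF'_{r-1}\oplus\CC e_k$ for $r\ge k$. Under this embedding
$\cL_k$ is trivial, and the other line bundles are those of $\Fl_{n-1}$. If $k$ lies on no arc,
then $A_S(z)$ is in the image of $\Psi_k$. So $x_k=0$ on $Z_S$ for $i<k<j$, and we may discard
these elements and assume that $j=i+1$.

Choose $k\in\{i,i+1\}$ lying on no other arc. Then
\[
A_S(z)=\Psi_k\big(A_{S'}(z')\big)\,(1+z_{ij}E_{ji}),
\]
where $z'$ lists the remaining coordinates. The second factor changes only $\cF_i$. For either
value of $k$, forgetting $\cF_i$ in $\Psi_k(\cF')$ leaves the partial flag
\[
\cF'_1\subset\dots\subset\cF'_{i-1}\subset\cF'_i\oplus\CC e_k\subset\dots\subset
\cF'_{n-1}\oplus\CC e_k ,
\]
and this is a closed embedding of $\Fl_{n-1}$. The completions of these partial flags, for
$\cF'\in Z_{S'}$, form the bundle $\PP(\cF'_i/\cF'_{i-1}\oplus\CC)$ over $Z_{S'}$. This bundle
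is closed and irreducible of dimension $|S|$, and it contains $Z_S$. Hence it equals $Z_S$.

Its tautological sub and quotient bundles are $\cL_i$ and $\cL_j$, and the other $\cL_r$ are
pulled back from the base. Let $y$ be the pullback of the class that is named $x_j$ on
$Z_{S'}$, namely $c_1((\cF'_i/\cF'_{i-1})^\vee)$. The Whitney formula gives $x_i+x_j=y$ and
$x_ix_j=0$. Thus $x_i^a=x_iy^{a-1}$ and $x_j^a=y^a-x_iy^{a-1}$ for $a\ge1$, and
\eqref{eq:bundle} follows for every monomial.
\end{proof}

By induction, $Z_S$ is a Bott manifold, and in particular it is smooth. Also, each
$f\in\QSym_\kappa(I)$ restricts to the constant $f(0)$ on $Z_S$. In ordinary cohomology
$\eta_*x_i=1$, so for every terminal arc $(i,j)$ we have
\begin{equation}\label{eq:degree}
\int_{Z_S}f=\int_{Z_{S'}}\sT_{ij}f,\qquad\text{and therefore}\qquad
\int_{Z_S}f=(\sT_Sf)(0).
\end{equation}

\section{The Borel presentation of $H^\bullet(\QFl_{\kappa,\alpha})$}\label{sec:borel}

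\subsection{A basis of $\QSym_{\kappa,\alpha}$}

A \emph{descent} of $a\in\NN^I$ is a pair $(i,j)$ such that $j$ is the first element after $i$
of color $\kappa_i$, $a_i>0$, and $a_k=0$ for $i<k\le j$. Order $\NN^I$ by setting $a<a'$ if
$a_k<a'_k$ at the largest $k$ where they differ.

Moving the exponent $a_i$ to $j$ along a descent preserves the pattern of $x^a$ and increases
$a$. A descent-free vector is determined by its pattern, since its support can be read off
from right to left. So among the monomials of a given pattern exactly one is descent-free, and
it is the largest.

For a reduced forest $S$, let $m_S\in\QSym_{\kappa,\alpha}$ be the sum of all monomials that
have the same pattern as $x^{b(S)}$ in each segment. For an exponent vector $h$, let
$M_h\in\QSym_\kappa([n])$ be the sum of all monomials with the pattern of $x^h$.

\begin{prop}\label{prop:basis}
The products $m_SM_h$, where $S$ is a reduced $\kappa$-forest on $[n]$ and $h\in\NN^{O(S)}$ is
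descent-free, form a $\ZZ$-basis of $\QSym_{\kappa,\alpha}$. In particular the $m_S$ span
$\QSCoinv_{\kappa,\alpha}$.
\end{prop}

We prove the proposition after two lemmas.

\begin{lem}\label{lem:sweep}
There is a bijection from $\NN^n$ to the pairs $(S,h)$, where $S$ is a $\kappa$-forest on $[n]$
and $h\in\NN^{O(S)}$ is descent-free. If $a\mapsto(S,h)$, then $|a|=|S|+|h|$, and the descents
of $a$ are the terminal arcs of $S$. Moreover $b(S)\mapsto(S,0)$.
\end{lem}

\begin{proof}
We let $i$ run from $n$ down to $1$, and maintain an increasing list of elements with an
exponent attached to each. At step $i$, put $i$ at the front of the list with exponent $a_i$.
Then repeat the following as long as the front entry $p$ begins a descent $(p,j)$ of the list:
record the arc $(i,j)$, give $j$ the exponent of $p$ minus one, and delete the entries
before $j$.

By induction, the list before step $i$ consists of the $k>i$ that are not hidden from $i$, and
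its exponents are descent-free. The arcs recorded at step $i$ go to the first few entries of
color $\kappa_i$ in that list. So the output is a pair $(S,h)$ of the required kind, and
$|a|=|S|+|h|$.

Each step can be undone in exactly one way. Indeed, $S$ determines the lists before and after
step $i$. Suppose that the later list carries descent-free exponents, and that its front entry
$p$ has exponent $t$. Then we must have $a_i=t+b_i(S)$, and the exponents of the earlier list
must be zero on the entries $k\le p$ and unchanged on the others. These exponents are
descent-free. Step $i$ applied to them records exactly $b_i(S)$ arcs and returns the given
exponents. This proves bijectivity, and shows that $h=0$ corresponds to $a=b(S)$.

If $(i,j)$ is a descent of $a$ or a terminal arc of $S$, then no arc starts in $(i,j]$. So once
$i$ has been inserted, the list begins with $i,i+1,\dots,j$, carrying the exponents
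$a_i,\dots,a_j$. Both conditions are then equivalent to $(i,j)$ being the first arc recorded at
step $i$.
\end{proof}

\begin{lem}\label{lem:triangular}
For a $\kappa$-forest $S$ we have $\sT_Sx^{b(S)}=1$, and $\sT_Sx^a=0$ for $a<b(S)$.
Consequently, reduced forests $S,\tilde S$ satisfy $\sT_Sm_S=1$, and $\sT_Sm_{\tilde S}=0$
if $b(\tilde S)<b(S)$.
\end{lem}

\begin{proof}
We use induction on $|S|$, the empty forest being trivial. Let $(i,j)$ be the last arc, with
contraction $S'$, and let $a\le b(S)$. Then $a_k=0$ for $k>i$. If $a_i=0$, then $a\ne b(S)$ and
$\sT_{ij}x^a=0$. Otherwise $\sT_{ij}x^a=x^{a'}$, where $a'$ arises from $a$ by deleting the
entries in $[i,j)$ and setting $a'_j=a_i-1$. The same rule turns $b(S)$ into $b(S')$. So
$a'\le b(S')$, with equality exactly when $a=b(S)$, and the first claim follows.

If $S$ is reduced, then $b(S)$ has no descent inside a segment by Lemma~\ref{lem:sweep}. Hence
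$x^{b(S)}$ is the largest monomial of $m_S$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
The rank of $\QSym_{\kappa,\alpha}$ in polynomial degree $d$ is the number of $a\in\NN^n$ with
$|a|=d$ and no descent inside a segment. By Lemma~\ref{lem:sweep}, this is the number of pairs
$(S,h)$ in the statement with $|S|+|h|=d$.

For each such pair, let $\Lambda_{S,h}(f)\in\ZZ$ be the coefficient of $x^h$ in $\sT_Sf$. By
\eqref{eq:linear},
\[
\sT_S(m_{\tilde S}M_{\tilde h})=M_{\tilde h}|_{O(S)}\cdot\sT_Sm_{\tilde S}.
\]
By Lemma~\ref{lem:triangular}, the number $\Lambda_{S,h}(m_{\tilde S}M_{\tilde h})$ is $0$ if
$b(\tilde S)<b(S)$, and is $\delta_{h,\tilde h}$ if $\tilde S=S$. So these numbers form a
unitriangular matrix. After choosing a $\ZZ$-basis in degree $d$, this matrix is the product of
two square integer matrices, one for the functionals and one for the products. Both are
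therefore invertible over $\ZZ$. The last claim holds because $M_h(0)=0$ for $h\ne0$.
\end{proof}

\subsection{Borel's theorem for $\QFl_{\kappa,\alpha}$}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $\phi\colon\QSym_{\kappa,\alpha}\to H^\bullet(X)$ be evaluation at the classes $x_k$. By
\eqref{eq:Xpaving} and Proposition~\ref{prop:bijection}, the translates $wZ_S$ with
$S=D_L(w)$ give a basis of $H_\bullet(X)$ indexed by the $\kappa$-forests. A polynomial
$f\in\QSym_\kappa([n])$ restricts to $f(0)$ on each of them. Hence $\phi(f)=f(0)$, and $\phi$
factors through $\QSCoinv_{\kappa,\alpha}$.

If $S$ is not reduced, it has a terminal arc $(i,j)$ inside a segment. The operator $\sT_{ij}$
kills $\QSym_{\kappa,\alpha}$, so the image of $\phi$ vanishes on $[wZ_S]$ by
\eqref{eq:degree}. By Theorem~\ref{thm:GKM}(1) we obtain a ring map
\[
\QSCoinv_{\kappa,\alpha}\longrightarrow\pi^*H^\bullet(Y)\cong H^\bullet(Y).
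\]
The reduced forests index a basis of $H_\bullet(Y)$. By \eqref{eq:degree} and
Lemma~\ref{lem:triangular}, the images of the $m_S$ pair unitriangularly with that basis, so
they form a basis of $H^\bullet(Y)$. By Proposition~\ref{prop:basis} the $m_S$ span the source.
The map is therefore an isomorphism, and the rank is given by Theorem~\ref{thm:paving}.

For a complex oriented theory $E$ we use standard consequences of the Atiyah--Hirzebruch
spectral sequence \cite[Part II]{Adams}. On a finite complex with free homology concentrated in
even degrees, $MU_\bullet$ and $MU^\bullet$ are dual free modules over $MU^\bullet(\pt)$.
Homogeneous lifts of a basis of ordinary (co)homology form a basis, and $E^\bullet$ is obtained
from $MU^\bullet$ by extension of scalars. So it suffices to treat $E=MU$.

The maps $w\colon Z_S\to X$ give a basis of $MU_\bullet(X)$, so again every
$f\in\QSym_\kappa([n])$ equals $f(0)$ in $MU^\bullet(X)$. For each $S$ that is not reduced,
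choose a terminal arc inside a segment, with bundle $\eta$ and section $\sigma$. Replace the
basis element $[w\colon Z_S\to X]$ by
\[
\theta_S\coloneqq[w\colon Z_S\to X]-[w\sigma\eta\colon Z_S\to X].
\]
We still have a basis, since the second term vanishes in ordinary homology. The map $\pi$
contracts the fibers of $\eta$, so $\pi_*\theta_S=0$. The remaining basis elements map to a
basis of $MU_\bullet(Y)$. Thus $\pi^*$ identifies $MU^\bullet(Y)$ with the annihilator of the
$\theta_S$.

By \eqref{eq:bundle}, each $f\in\QSym_{\kappa,\alpha}$ restricts on $Z_S$ to a pullback along
$\eta$. Since $\eta\sigma\eta=\eta$, it annihilates $\theta_S$. We obtain a ring map
$MU^\bullet(\pt)\otimes\QSCoinv_{\kappa,\alpha}\to MU^\bullet(Y)$. It sends the basis $(m_S)$
to a lift of a basis of $H^\bullet(Y)$, so it is an isomorphism.
\end{proof}

\subsection{Other Coxeter elements and other types}\label{sec:limits}

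Since Theorem~\ref{main:C} has no restriction on $G$ or $c$, one may hope for the same in
Theorem~\ref{main:A}. The following examples, both with $L=G$, rule out the two most direct
extensions.

\begin{eg}
For $P=B$ the cohomology ring does not depend on $c$ \cite[Theorem D]{CFl}. This fails for
partial flags. Take $G=\GL_4$ and $W_P=\{\id,s_2\}$. The cosets contained in $\NC$ are the
pairs $u<us_2\le c$, and these correspond to the elements $u\le cs_2$. By
Theorem~\ref{thm:paving}, $H^\bullet(Y)$ has rank $14-|[\id,cs_2]|$. For $c=s_3s_2s_1$ the
element $cs_2$ is a $3$-cycle and the rank is $9$, in agreement with Example~\ref{eg:small}.
For $c=s_1s_3s_2$ we have $cs_2=s_1s_3$ and the rank is $10$.
\end{eg}

\begin{eg}
A form of Borel's theorem that makes sense in every type is
$H^\bullet(P/B)\cong H^\bullet(G/B)/\langle H^{>0}(G/P)\rangle$. Its analogue would be
\[
H^\bullet(\CFl_c\cap P/B)\cong H^\bullet(\CFl_c)/\langle H^{>0}(Y)\rangle .
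\]
This holds for $\QFl_n$ by Theorem~\ref{main:A}, both sides being
$\bigotimes_rH^\bullet(\QFl_{\alpha_r})$. It fails in type $B_3$. Let the simple roots be
$\gamma_1,\gamma_2,\gamma_3$, with $\Phi_P$ of type $B_2$ spanned by $\gamma_2,\gamma_3$. Then
$\CFl_c\cap P/B$ is a Coxeter flag variety of type $B_2$, with even Betti numbers $1,2,3$.

If $D(u)$ has $k$ elements, then it lies in the span of $k$ simple roots. So the only sets
$D(u)$ of size at most two that avoid $\Phi_P$ are $\varnothing$, $\{\gamma_1\}$ and
$\{\gamma_1,\gamma_1+\gamma_2\}$. Since $|W/W_P|=6$, the even Betti numbers of $Y$ are
$1,1,1,t$ with $t\le3$. The displayed isomorphism would then bound the rank of $H^6(\CFl_c)$ by
$t+2+3\le8$. But this rank is $10$, the number of clusters of type $B_3$ consisting of positive
roots.
\end{eg}

\end{document}
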